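\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\af}[1]{\Theta_{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[Log HKR and products of Artin fans]{Short proofs of the logarithmic HKR theorem and the product formula for Artin fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hablicsek, Herr and Leonardi showed that the derived self-intersection of the log diagonal of a log smooth scheme $X$ is formal, and deduced a Hochschild--Kostant--Rosenberg isomorphism. We prove this directly, using a finite complex due to Kashiwara and one Koszul computation. The proof works in characteristic zero or greater than $\dim X$, and needs no separation hypothesis.

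Their log diagonal is built from a product formula for Artin fans. We derive this formula, over an arbitrary base, from the universal property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The geometric theory of log Hochschild co/homology in \cite{HHL} rests on two theorems. One computes the Artin fan of a product and so produces the log diagonal. The other says that the self-intersection of the log diagonal is formal. In this note we
\begin{enumerate}
\item prove the product formula, in its relative form, without quasicompactness;
\item prove formality and the Hochschild--Kostant--Rosenberg (HKR) isomorphism, with an explicit bound on the characteristic and without separatedness.
\end{enumerate}
The two arguments are independent, and neither uses a result of \cite{HHL}. We do not treat the applications there to cyclic homology and orbifolds.

\subsection{The log diagonal}

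Write $\af{X}$ for the Artin fan of a log scheme $X$.

\begin{mainthm}[Theorem \ref{thm:product}]\label{main:A}
For log smooth $X$ and $Y$, we have $\af{X\times Y}\simeq\af{X}\times\af{Y}$. The same holds for relative Artin fans over a base $S$, if $X,Y\to S$ are log flat with log reduced geometric fibers.
\end{mainthm}

This gives a diagonal map $\af{X}\to\af{X\times X}$. The \emph{log diagonal} of \cite{HHL} is
\[
i\colon X\longrightarrow B:=\af{X}\times_{\af{X\times X}}(X\times X)=X\times_{\af{X}}X .
\]
Log Hochschild homology and cohomology are the endofunctors $i^*i_*$ and $i^!i_*$ of the dg derived category $\D(X)$.

\subsection{Formality}

\begin{mainthm}[Theorem \ref{thm:hkr}]\label{main:B}
Let $X$ be a quasicompact log smooth log scheme over a field of characteristic zero or greater than $\dim X$.
\begin{itemize}
\item There is an isomorphism of dg endofunctors of $\D(X)$
\[
i^*i_*(-)\simeq(-)\otimes\Sym(\Omega^{1,\log}_X[1]).
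\]
\item There are isomorphisms, compatible with products,
\[
H^{-n}(X,i^*i_*\OO_X)\simeq\bigoplus_{q-p=n}H^p(X,\Omega^{q,\log}_X).
\]
\end{itemize}
The dual statements hold for $i^!i_*$, as isomorphisms of functors and of vector spaces.
\end{mainthm}

Here is the idea. Put $\Lambda=\Sym(\Omega_X^{1,\log}[1])$, adjoin a variable $\eps$ of degree $1$ and square zero, and send a $q$-form $\omega$ to $q\eps\omega$. The part of $\Lambda[\eps]$ in degrees $\le0$ is then a resolution of $\OO_X$ over $\OO_B$. Setting $\eps=0$ gives the HKR map.

\subsection{Other proofs}

In \cite{HHL}, formality is deduced from three earlier works. The comparison map comes from Arinkin--C\u{a}ld\u{a}raru \cite{AC}, its invertibility from Grivaux \cite[Theorem A]{Gri20}, and the passage between the different forms of formality from \cite{ACH}. These are written for smooth varieties and have to be adapted, since a log smooth scheme can be singular. Olsson \cite{Ols26} constructs the same theory from Hochschild complexes on hypercovers and identifies its homology sheaves with log forms. An HKR theorem for Rognes' theory is proved in \cite{BLPO}, and Stahl \cite{Stahl} compares the two theories.

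Our proof needs none of these results, and no bar complex or cotangent complex. Its central device is borrowed. The resolution above is the \emph{Atiyah--Kashiwara complex} of \cite[Chapter 5]{KS}. Grivaux \cite{Gri14} develops it in characteristic zero, with its product and its comparison to the Koszul complex, and applies it to submanifolds of complex manifolds. What we add is the observation that it gives all of Theorem \ref{main:B} by itself, including coefficients, products and positive characteristic. Writing it with $\eps$ makes the product and the Koszul comparison immediate.

For Theorem \ref{main:A}, we keep the insight of \cite{HHL} that $X\to\af{X}$ has connected fibers. Their proof combines Romagny's representability theorem \cite{Rom} with a series of comparison results, which use families of cone stacks and a properness criterion from \cite{AW}. We replace the comparison results by one classical descent lemma, of the kind found in \cite[IX, \S3]{SGA1}. We also prove the representability we need, by a variant of the quotient construction of \cite[6.8]{LMB} and \cite{Rom}.

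\subsection*{Conventions}

Algebraic stacks are locally of finite type over a fixed field or over $\mathbb Z$. Log structures are fine and saturated (f.s.), and $\times^\ell$ is the f.s.\ fiber product. ``Representable'' means representable by algebraic spaces. Connected spaces are nonempty.

We write $\D(X)$ for a dg enhancement of the unbounded derived category with quasicoherent cohomology. The isomorphisms below restrict to complexes with coherent cohomology and to perfect complexes. The functors $i^*,i_*$ are derived, and $i^!$ is the right adjoint of $i_*$. As usual, morphisms of derived dg functors are taken after inverting natural quasi-isomorphisms. Degrees are cohomological, so our $H^{-n}$ is the $n$th Hochschild homology group of \cite{HHL}. For a vector bundle $E$,
\[
\Sym(E[1])=\bigoplus_q\textstyle\bigwedge^qE[q],
\]
with the wedge product and zero differential.

\section{Background}\label{sec:background}

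Let $\Log_S$ be Olsson's stack of f.s.\ log structures over a log algebraic stack $S$ \cite{Ols03,Ols05}. A log morphism $X\to S$ determines a strict map $X\to\Log_S$. The first is log flat, log smooth or log \'etale when the second is flat, smooth or \'etale. These properties are stable under composition and f.s.\ base change. For a log smooth map of log schemes, $\Omega^{1,\log}_{X/S}=\Omega^1_{X/\Log_S}$.

Following \cite{HHL}, we say that $X\to S$ has \emph{log reduced geometric fibers} if $X\to\Log_S$ has reduced geometric fibers. Log smooth maps are log flat and have this property.

The \emph{relative Artin fan} is the initial factorization
\[
X\to\af{X/S}\to\Log_S
\]
whose second arrow is \'etale and representable. We omit $S$ when it is the base with trivial log structure; this is the case defined in \cite{ACMW}.

Section \ref{sec:product} uses two standard facts about schemes.
\begin{itemize}
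\item[(O)] \cite[15.6.5]{EGA}. Suppose a flat, finitely presented morphism with geometrically reduced fibers has a section. Then the union of the connected components of fibers that meet the section is open.
\item[(Q)] \cite[Tag 04S6]{Stacks}. Let $R\rightrightarrows U$ be an equivalence relation whose projections are flat and locally of finite presentation. Then the fppf quotient $U/R$ is an algebraic space, and $U\to U/R$ is an fppf cover.
\end{itemize}

\section{The Artin fan of a product}\label{sec:product}

This section proves the following form of \cite[Theorem 3.1]{HHL}.

\begin{theorem}\label{thm:product}
Let $X,Y\to S$ be log flat morphisms of log algebraic stacks with log reduced geometric fibers. Then $X$, $Y$ and $X\times^\ell_SY$ have relative Artin fans, and
\[
\af{X\times^\ell_SY/S}\simeq\af{X/S}\times^\ell_S\af{Y/S}
\]
as factorizations of $X\times_S^\ell Y\to\Log_S$.
\end{theorem}

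\subsection{Connected fibers}

Log structures play no role in this subsection.

\begin{definition}
A morphism of algebraic stacks is \emph{connected} if it is flat and locally of finite presentation, with connected geometric fibers.
\end{definition}

Connected morphisms are stable under base change.

\begin{lemma}\label{lem:descent}
Let $Z\to T$ be a connected morphism over a stack $L$, and let $E\to L$ be \'etale and representable. Then $\Hom_L(T,E)\to\Hom_L(Z,E)$ is bijective.
\end{lemma}

\begin{proof}
Pulling back $E$, we may assume $L=T$. By fppf descent, it suffices to show that the two pullbacks to $Z\times_TZ$ of any $T$-morphism $g\colon Z\to E$ agree. They agree on an open substack, because the diagonal of $E\to T$ is open. Over a geometric point $t$ of $T$, the fiber $Z_t$ is connected and $E_t$ is discrete, so $g$ is constant on $Z_t$. The open substack therefore contains every point.
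\end{proof}

\begin{lemma}\label{lem:factor}
A flat morphism $X\to L$ with reduced geometric fibers factors as $X\to\Theta\to L$, with the first arrow connected and the second \'etale and representable.
\end{lemma}

\begin{proof}
Such a factorization is stable under base change. By Lemma \ref{lem:descent} it is unique up to unique isomorphism. We may thus work smooth-locally and assume that $L$ is affine.

Choose a smooth cover $U\to X$ by a scheme. Let $V$ be an affine scheme \'etale over $U\times_XU$, with projections $a,b\colon V\to U$. Apply (O) to the diagonal section of $V\times_LV\to V$. It shows that the pairs lying in one connected component of a geometric fiber of $V\to L$ form an open set $V^0\subseteq V\times_LV$. Its image under the smooth map $a\times b$ is open in $U\times_LU$.

Let $R$ be the equivalence relation generated by these images as $V$ varies. Since $U\to L$ is universally open, a composite of open relations is open. Hence $R$ is open in $U\times_LU$. It contains the image of $U\times_XU$, because $V^0$ contains the diagonal.

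Over a geometric point $t$ of $L$, the classes of $R$ therefore come from a partition of $X_t$ into open subsets. Each generating pair maps into a single connected component of $X_t$. So the parts are exactly the connected components.

By (Q), $\Theta=U/R$ is an algebraic space, flat and locally of finite presentation over $L$. Its diagonal is open because $R$ is, so it is \'etale over $L$. The map $U\to\Theta$ descends to a flat map $X\to\Theta$, whose geometric fibers are the components just described.
\end{proof}

By Lemma \ref{lem:descent}, this factorization is initial among factorizations through \'etale representable maps. Taking $L=\Log_S$ gives the Artin fan.

\subsection{Products over $S$}

We must check that $\af{X/S}\times^\ell_S\af{Y/S}$ is a candidate for an Artin fan.

\begin{lemma}\label{lem:candidate}
If $A$ and $A'$ are \'etale and representable over $\Log_S$, then so is $W=A\times^\ell_SA'$.
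\end{lemma}

\begin{proof}
The map $W\to S$ is log \'etale by base change and composition. For representability, take a strict map from a log scheme $T$ to $W$, and an automorphism of it that becomes trivial in $\Log_S$. It induces an automorphism $\gamma$ of $M_A|_T$ that fixes the image of $M_S$ and satisfies $\phi\gamma=\phi$, where $\phi\colon M_A|_T\to M_T$ is the projection. The same goes for $A'$. As $A$ and $A'$ are representable over $\Log_S$, it suffices by symmetry to show $\gamma=1$.

Let $P,P',Q,N$ be the characteristic monoids of $A,A',S,T$ at a geometric point of $T$. Then $N$ is the quotient of the f.s.\ pushout of $P\leftarrow Q\to P'$ by a face. Any element of that face has a multiple of the form $p+p'$. Since $N$ is sharp and $P,P'\to N$ are local, $p=p'=0$. So the face is torsion, and
\[
N^{gp}_\QQ=P^{gp}_\QQ\oplus_{Q^{gp}_\QQ}P'^{\,gp}_\QQ .
\]
The kernel of $P^{gp}_\QQ\to N^{gp}_\QQ$ thus lies in the image of $Q^{gp}_\QQ$, which $\gamma$ fixes. Hence $(\gamma-1)^2=0$ on $P^{gp}_\QQ$. An automorphism of a sharp f.s.\ monoid has finite order, so $\gamma$ is trivial on $P$.

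Every local section $m$ now satisfies $\gamma(m)=um$ for a unit $u$. Applying $\phi$ and using that $M_T$ is integral gives $u=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By Lemmas \ref{lem:descent} and \ref{lem:factor}, the maps $X\to\af{X/S}$ and $Y\to\af{Y/S}$ exist and are connected. They are strict, so their f.s.\ base changes are ordinary base changes. Both arrows in
\[
X\times^\ell_SY\longrightarrow\af{X/S}\times^\ell_SY\longrightarrow\af{X/S}\times^\ell_S\af{Y/S}
\]
are therefore strict and connected. Let $E\to\Log_S$ be \'etale and representable. Two applications of Lemma \ref{lem:descent} give
\[
\Hom_{\Log_S}(\af{X/S}\times^\ell_S\af{Y/S},E)=\Hom_{\Log_S}(X\times^\ell_SY,E).
\]
Together with Lemma \ref{lem:candidate}, this is the universal property of the Artin fan.
\end{proof}

\section{Log Hochschild co/homology}

From now on we work over a field $k$.

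\subsection{Formality of self-intersections}

We prove formality for any regular embedding that is split to first order, which is the generality of \cite[Theorem 4.14]{HHL}. Sheaves are taken in the \'etale topology, and sheaves on a closed subspace are regarded as sheaves on the ambient space.

\begin{theorem}\label{thm:formal}
Let $i\colon X\to B$ be a regular closed embedding of algebraic spaces, with ideal $I$ and conormal bundle $E=I/I^2$ of rank at most $d$. Assume that $d!$ is invertible in $k$ and that $\OO_B/I^2\to\OO_X$ has a $k$-algebra section. Put $\Lambda=\Sym(E[1])$.
\begin{enumerate}
\item There is an isomorphism of dg endofunctors of $\D(X)$
\[
\theta_F\colon i^*i_*F\longrightarrow F\otimes\Lambda .
\]
\item The map $\theta_{\OO_X}$ is an isomorphism of dg algebras. It identifies $X\times^h_BX$ with the shifted normal bundle $\Spec\Lambda$ over $X\times X$.
\end{enumerate}
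\end{theorem}

\begin{proof}
\emph{The resolution.} Adjoin to $\Lambda$ a graded-commuting variable $\eps$ of degree $1$ with $\eps^2=0$. Let
\[
C=\Lambda\oplus\eps\Lambda^{<0},\qquad
\partial\omega=q\,\eps\omega,\quad\partial(\eps\omega)=0
\qquad\text{for }\omega\in\textstyle\bigwedge^qE .
\]
Since $q$ is additive under products, $\partial$ is a derivation. So $C$ is a commutative dg $\OO_X$-algebra in degrees $\le0$. The given section identifies
\[
C^0=\OO_X\oplus\eps E\simeq\OO_B/I^2 .
\]
This makes $C$ a dg $\OO_B$-algebra, in which $f\in I$ acts as $\eps\bar f$. Here $\bar f$ is the class of $f$ in $E$.

As a complex of $\OO_X$-modules, $C$ is the direct sum of $\OO_X$ and the two-term complexes
\[
\textstyle\bigwedge^qE\xrightarrow{\ q\ }\eps\bigwedge^qE,\qquad 1\le q\le d .
\]
These are contractible, because $q$ is invertible. Thus the augmentation $C\to\OO_X$ is a homotopy equivalence over $\OO_X$.

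\emph{The map.} The augmentation and the substitution $\eps\mapsto0$ are maps of dg $\OO_B$-algebras $\OO_X\leftarrow C\to\Lambda$. Tensor them over $\OO_X$ with a complex $F$. We obtain maps of complexes of $\OO_B$-modules
\[
i_*F\xleftarrow{\ \sim\ }F\otimes_{\OO_X}C\longrightarrow i_*(F\otimes\Lambda),
\]
which are dg natural in $F$. Inverting the first and applying adjunction defines $\theta_F$.

\emph{The local check.} Invertibility of $\theta_F$ is local. Assume that $B$ is affine and that $I$ is generated by a regular sequence $f_1,\dots,f_r$. Both functors are exact and preserve direct sums, and $\OO_X$ generates $\D(X)$. So we may take $F=\OO_X$.

Let $K$ be the Koszul resolution of $\OO_X$: the exterior algebra over $\OO_B$ on generators $e_j$ of degree $-1$, with $\partial e_j=f_j$. In $C$ we have $\partial\bar f_j=\eps\bar f_j$, which is the image of $f_j$. Hence $e_j\mapsto\bar f_j$ defines a map of dg $\OO_B$-algebras $K\to C$, compatible with the augmentations to $\OO_X$. As $K$ is free, $\theta_{\OO_X}$ is represented by
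\[
K\otimes_{\OO_B}\OO_X\longrightarrow\Lambda,\qquad
e_{j_1}\cdots e_{j_q}\longmapsto\bar f_{j_1}\wedge\dots\wedge\bar f_{j_q}.
\]
This sends a basis to a basis, which proves (1).

For (2), note that $\theta_{\OO_X}$ is the algebra map $\OO_X\otimes^{\mathbf L}_{\OO_B}C\to\Lambda$ induced by $\OO_X\to\Lambda$ and $C\to\Lambda$. Its source is the structure sheaf of $X\times_B^hX$. The two projections to $X$ correspond to the first factor and to the inclusion $\OO_X\subseteq C$, which inverts the augmentation. Both are carried to the inclusion $\OO_X\subseteq\Lambda$.
\end{proof}

\subsection{The HKR isomorphism}

Let $X$ be log smooth over $k$, with log diagonal $i\colon X\to B=X\times_{\af{X}}X$. In \cite{HHL}, $X$ is assumed \emph{weakly log separated}, which means that $i$ is a closed immersion.

\begin{theorem}\label{thm:hkr}
Let $X$ be a quasicompact log smooth log scheme over $k$. Assume that $k$ has characteristic zero or greater than $\dim X$. There are isomorphisms of dg endofunctors of $\D(X)$
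\[
i^*i_*(-)\simeq(-)\otimes\Sym(\Omega^{1,\log}_X[1]),\qquad
i^!i_*(-)\simeq(-)\otimes\bigoplus_q\textstyle\bigwedge^qT^{\log}_X[-q].
\]
They induce isomorphisms
\begin{align*}
H^{-n}(X,i^*i_*\OO_X)&\simeq\bigoplus_{q-p=n}H^p(X,\Omega_X^{q,\log}),\\
H^{n}(X,i^!i_*\OO_X)&\simeq\bigoplus_{p+q=n}H^p(X,\textstyle\bigwedge^qT_X^{\log}).
\end{align*}
The first family is an isomorphism of graded $k$-algebras.
\end{theorem}

\begin{proof}
The map $X\to\af{X}$ is smooth, since $X$ is smooth over $\Log$ and $\af{X}$ is \'etale over $\Log$. So the first projection $B\to X$ is a smooth map of algebraic spaces, with section $i$.

Suppose first that $i$ is a closed immersion. As a section of a smooth map, it is a regular embedding, with conormal bundle
\[
i^*\Omega^1_{B/X}=\Omega^1_{X/\af{X}}=\Omega^{1,\log}_X .
\]
This bundle has rank at most $\dim X$, because the log structure is trivial on a dense smooth open subset. The projection splits $\OO_B/I^2\to\OO_X$. Theorem \ref{thm:formal} now gives the formula for $i^*i_*$, with its multiplicativity.

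In general, $i$ is a closed immersion into an open subspace $u\colon B'\subseteq B$, by Lemma \ref{lem:immersion} below. Since $u^*u_*=\mathrm{id}$, replacing $B$ by $B'$ does not change $i^*i_*$, and the same argument applies.

The functor $i^!i_*$ is right adjoint to $i^*i_*$. It is therefore tensor product with the dual of $\Sym(\Omega_X^{1,\log}[1])$. Finally, evaluate both functors on $\OO_X$ and take cohomology.
\end{proof}

Invariance under log alterations \cite[Theorem C]{HHL} follows as it does there.

\begin{corollary}
Let $\pi\colon X\to Y$ be a log \'etale map of log schemes as in Theorem \ref{thm:hkr}. Then $\pi^*$ intertwines the log Hochschild homology functors of $Y$ and $X$, and likewise the cohomology functors.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:hkr} and $\pi^*\Omega_Y^{1,\log}=\Omega_X^{1,\log}$.
\end{proof}

\subsection{Removing separatedness}

The last lemma is needed only when $X$ is not weakly log separated. That the hypothesis should be unnecessary is suggested in \cite[Remark 4.17]{HHL}, and a statement like the following appears in a remark in \cite[\S2]{HHL26}.

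\begin{lemma}\label{lem:immersion}
The log diagonal of a log scheme $X$ is an immersion.
\end{lemma}

\begin{proof}
The diagonal of the scheme $X$ is an immersion, so its preimage $G\subseteq B$ is locally closed. A $T$-point of $G$ is a map $T\to X$ with an automorphism $\gamma$ of the composite $T\to\af{X}$. It lies in $i(X)$ exactly when $\gamma=1$. Since $\af{X}\to\Log$ is representable, this means that $\gamma$ acts trivially on $M=M_X|_T$.

\'Etale locally, choose sections $m_1,\dots,m_r$ that generate $M$ together with $\OO_T^*$. The locus where $\gamma(m_j)=m_j$ in $M/\OO_T^*$ for all $j$ is open. On it, $\gamma(m_j)=u_jm_j$ for unique units $u_j$, and $\gamma=1$ is the closed condition $u_1=\dots=u_r=1$. So $X\to G$ is an immersion.
\end{proof}

\end{document}
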